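# Canonical presentations of finite solvable groups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrera Acevedo, Dietrich and Horn construct a canonical polycyclic presentation of a finite solvable group, one elementary abelian layer at a time. They justify it through the cohomological classification of extensions. We show that each step of their construction returns the least presentation that can be read off from a natural family of generating sequences. Their theorem then follows from one counting argument. The same argument, with linear algebra, gives the isomorphism to the canonical presentation by the same orbit computations as theirs. No theorem of cohomology is used.

## 1. Introduction

A *canonical presentation* assigns to each group $G$ in some class a presentation $\operatorname{can}(G)$ of $G$, such that $G\cong\tilde G$ if and only if $\operatorname{can}(G)$ and $\operatorname{can}(\tilde G)$ are equal as strings. We use the same symbol for a presentation and the group it defines.

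### Previous results

The bare existence of a canonical presentation for finite solvable groups is trivial: take the least of all polycyclic presentations with prime relative orders [1, Remark 2.1]. This is a form of generator enumeration [4, 8], and by itself it offers only exhaustive search.

O'Brien [9] gave a practical canonical presentation for $p$-groups. Rosenbaum [11] computes a canonical multiplication table for a solvable group of order $n$ in time $n^{\frac12\log_p n+O(\log n/\log\log n)}$, where $p$ is the least prime dividing $n$. He uses Sylow bases and canonisation of graphs of bounded degree.

Barrera Acevedo, Dietrich and Horn [1] define a presentation for every finite solvable group that can be computed by two orbit computations per layer. They prove that it is canonical [1, Theorem 3.13] and construct an isomorphism to it [1, §4]. Theirs is the only proof of this result that I know.

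That proof establishes separately the invariance of an orbit of module structures and of an orbit of cohomology classes [1, Lemma 3.1, Propositions 3.3 and 3.11]. It quotes the classification of extensions by compatible pairs [1, Proposition 3.9]. The algorithm also relies on quoted descriptions of $H^2$ by tail vectors and of the automorphisms of an extension.

### Setting

A *filtration* assigns to each finite solvable group $G$ a chain of normal subgroups
$$G\ge N_0>N_1>\dots>N_c=1$$
with elementary abelian factors $N_k/N_{k+1}$, such that isomorphisms carry chains to chains. A *starting presentation* is a finite presentation $P_0(G)$ of $G/N_0$ that depends only on the isomorphism type of $G$. For computation it comes with an isomorphism to $G/N_0$. There are two main examples.

* **The standard filtration.** Take $N_0=G$ and $P_0(G)$ empty. Put $N_{k+1}=[N_k,N_k]N_k^p$, where $p$ is the least prime dividing $|N_k:[N_k,N_k]|$. This choice needs no outside input.
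* **The setting of [1].** Here $N_k$ is their $G_{k+2}$, with repeated terms omitted. Their definition takes $P_0(G)$ from the abelian invariants or from O'Brien's algorithm.

In Section 2 we attach a *code* $(A,t)$ to certain generating sequences of $G/N_{k+1}$. The part $A$ records the action on the layer $N_k/N_{k+1}$. The part $t$ records the values in that layer of the relators of $P_k(G)$. We let $P_{k+1}(G)$ be the presentation with the least code, and put $\operatorname{can}(G)=P_c(G)$.

**Theorem.** *Fix any filtration, any starting presentation, and any total orders on codes.*

**(a)** *$\operatorname{can}(G)$ presents $G$, and $\operatorname{can}(G)=\operatorname{can}(\tilde G)$ if and only if $G\cong\tilde G$. If $P_0(G)$ is a consistent polycyclic presentation, then so is $\operatorname{can}(G)$.*

**(b)** *For every choice of the orderings in [1], the presentation of [1, Definition 3.12] equals $\operatorname{can}(G)$ for suitable orders on codes. These orders compare $A$ first and do not depend on $G$.*

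**(c)** *Suppose the orders compare $A$ first. Given an isomorphism $P_k(G)\to G/N_k$ and generators of $\operatorname{Aut}(P_k(G))$, two orbit–stabiliser computations and linear algebra yield:*

* *$P_{k+1}(G)$ and an isomorphism $P_{k+1}(G)\to G/N_{k+1}$;*
* *generators for the automorphisms of $G/N_{k+1}$ that preserve $N_k/N_{k+1}$.*

*Iterating gives $\operatorname{can}(G)$ and an explicit isomorphism $G\to\operatorname{can}(G)$.*

Parts (a) and (b) prove [1, Theorem 3.13] for the very function defined there. Part (c) recovers [1, §4], and we check that its orbits are those of [1].

### What is new

The new point is (b), together with the proof it makes possible: the construction of [1] is itself a minimum over generating sequences, so the trivial argument applies to it. One elementary lemma then replaces both invariance propositions, the classification of extensions, and the description of their automorphisms. Cocycles appear only where we compare with [1], whose definition is phrased in terms of them. I claim no new complexity bound and no implementation.

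The ingredients are classical, and are proved below. Lemma 1(i) is the usual presentation of an extension (see [6]). Reading isomorphisms off equal codes is familiar from generator enumeration and graph canonisation [7, 8]. Lemma 2 is Fox's calculus [5], used in this way in [2, 3]. Lifting automorphisms through layers goes back to [10, 12, 2]. The choice of the two orbits is that of [1].

## 2. Frames, and the proof of (a)

Fix a finite presentation of a finite group,
$$H=\langle x_1,\dots,x_n\mid \ell_j=w_j\ (1\le j\le r)\rangle,$$
and the row space $M=\mathbb F_p^d$ with standard basis $e_1,\dots,e_d$. For a tuple $b=(b_1,\dots,b_d)$ and $a\in M$, write $b(a)=b_1^{a_1}\cdots b_d^{a_d}$, with exponents in $\{0,\dots,p-1\}$.

A *code* is a pair $(A,t)\in \mathrm{GL}_d(p)^n\times M^r$. It defines the presentation $P(A,t)$ with generators $x_1,\dots,x_n,y_1,\dots,y_d$ and the following relations, listed in a fixed order:
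$$\ell_j=w_j\,y(t_j),\qquad y_k^{x_i}=y(e_kA_i),\qquad y_k^p=1,\qquad y_l^{y_k}=y_l\quad(k<l).$$

An *extension* is a pair $(E,N)$ with $N\trianglelefteq E$, $N\cong M$ and $E/N\cong H$. An isomorphism of extensions is a group isomorphism $E\to E'$ taking $N$ onto $N'$.

A **frame** of $(E,N)$ is a pair $(g,b)$, where

* $g=(g_1,\dots,g_n)\in E^n$, and $x_i\mapsto g_iN$ defines an isomorphism $\bar g\colon H\to E/N$;
* $b$ is an ordered basis of $N$, which we identify with the isomorphism $M\to N$, $a\mapsto b(a)$.

Every extension has a frame. The *code of the frame* is the unique $(A,t)$ such that
$$g_i^{-1}b(a)g_i=b(aA_i),\qquad \ell_j(g)=w_j(g)\,b(t_j) \tag{1}$$
for all $i$, $j$ and $a\in M$.

**Lemma 1.**

(i) *If $(g,b)$ has code $(A,t)$, then $x_i\mapsto g_i$, $y_k\mapsto b_k$ defines an isomorphism $P(A,t)\to E$.*

(ii) *Two frames, of the same or of different extensions, have the same code if and only if an isomorphism of extensions maps one to the other.*

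*Proof.* (i) The frame generates $E$ and satisfies the relations, so the map is an epimorphism. In $P(A,t)$, the subgroup $Y=\langle y_1,\dots,y_d\rangle$ has order at most $p^d$. It is normal, because it is finite and $Y^{x_i}\le Y$ for all $i$. The quotient by $Y$ is $H$. Hence $|P(A,t)|\le p^d|H|=|E|$, and the map is bijective.

(ii) An isomorphism preserves the equations (1). Conversely, if the codes agree, then (i) identifies both groups with $P(A,t)$, both frames with $(x,y)$, and both normal subgroups with $Y$. ∎

**Definition.** For every $(H,p,d)$, fix a total order on the codes, for example the lexicographic one. Suppose $H=P_k(G)$ presents $G/N_k$. Let $(A,t)$ be the least code of a frame of the extension
$$(E,N)=(G/N_{k+1},\,N_k/N_{k+1}).$$
Put $P_{k+1}(G)=P(A,t)$, renaming $y_i$ as $x_{n+i}$. By Lemma 1(i) this presents $G/N_{k+1}$, so the recursion continues. Put $\operatorname{can}(G)=P_c(G)$.

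**Proof of (a).** Since $\operatorname{can}(G)$ presents $G$, equal presentations imply isomorphic groups.

Conversely, let $\alpha\colon G\to\tilde G$ be an isomorphism. Then $P_0(G)=P_0(\tilde G)$. Suppose $P_k(G)=P_k(\tilde G)$. The map $\alpha$ induces an isomorphism between the next two extensions, and hence a code-preserving bijection between their frames. The least codes therefore agree, so $P_{k+1}(G)=P_{k+1}(\tilde G)$.

Finally, if $H$ is a consistent polycyclic presentation, then $P(A,t)$ has polycyclic form. Its order $p^d|H|$ is the product of its relative orders, so it is consistent. ∎

## 3. This is the presentation of [1]: proof of (b)

We first restate one step of the construction in [1, §3], writing $M$ additively. Here $H$ is a consistent polycyclic presentation with prime relative orders. In particular, the $x_i$ are distinct nonidentity elements of $H$.

A *section* of $(E,N)$ is a pair $(s,b)$, where $b$ is a basis of $N$ and $s\colon H\to E$ is a map with $s(1)=1$ that induces an isomorphism $H\to E/N$. In the notation of [1], $s=\tau\varphi^{-1}$ and $b=\beta^{-1}$. A section has an *action* $\varepsilon$ and a *cocycle* $\gamma$, defined by
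$$s(h)^{-1}b(a)s(h)=b(\varepsilon(h)a),\qquad s(h)s(h')=s(hh')\,b(\gamma(h,h')). \tag{2}$$
We identify $\varepsilon$ with the tuple $A$ of matrices of the maps $\varepsilon(x_i)$.

In general, a cocycle for $\varepsilon$ is a function $\gamma\colon H\times H\to M$ with $\gamma(h,1)=\gamma(1,h)=0$ for which
$$(h,a)(h',a')=(hh',\ \varepsilon(h')a+a'+\gamma(h,h'))$$
makes $H\times M$ a group $E(\gamma)$. The elements $(x_i,0)$ and $(1,e_k)$ form a frame of $E(\gamma)$. Its code is $(A,\operatorname{tail}\gamma)$; this defines the *tail vector*. (As the presentation in [1, §2.2] requires, both sides of each relation are evaluated at these generators.)

Let $\Gamma=\operatorname{Aut}(H)\times\operatorname{Aut}(M)$. For $\sigma=(\mu,\nu)\in\Gamma$ and $f\colon H\to M$ with $f(1)=0$, put
$$(\sigma\cdot\varepsilon)(h)=\nu\,\varepsilon(\mu^{-1}h)\,\nu^{-1},\qquad \sigma\cdot\gamma=\nu\circ\gamma\circ(\mu^{-1},\mu^{-1}),$$
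$$\delta f(h,h')=\varepsilon(h')f(h)+f(h')-f(hh').$$
The construction of [1] chooses a section whose action $\varepsilon$ is least in its $\Gamma$-orbit. From its cocycle $\gamma$ it forms
$$U=\{\sigma\cdot\gamma+\delta f\ :\ \sigma\cdot\varepsilon=\varepsilon,\ f(1)=0\},$$
and it outputs $P(A,\operatorname{tail}(\min U))$.

**Proof of (b).** Substitution in (2) gives two rules.

* Replacing $(s,b)$ by $(s\mu^{-1},b\nu^{-1})$ replaces $(\varepsilon,\gamma)$ by $(\sigma\cdot\varepsilon,\sigma\cdot\gamma)$.
* Replacing $s(h)$ by $s(h)b(f(h))$ keeps $\varepsilon$ and adds $\delta f$ to $\gamma$.

Any section is reached from any other by one move of each kind. The first matches the bases and the maps modulo $N$, and the second matches the maps themselves. So the orbit of $\varepsilon$ is the set of actions of all sections, and $U$ is the set of cocycles of all sections with the least action.

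For any section, (2) says that $(h,a)\mapsto s(h)b(a)$ is an isomorphism $E(\gamma)\to E$. Hence the frame $((s(x_i))_i,b)$ has code $(A,\operatorname{tail}\gamma)$. Every frame arises in this way, because the $x_i$ are distinct and nontrivial. Thus [1] chooses the least $A$ that occurs in the code of a frame of $(E,N)$, and
$$\operatorname{tail}(U)=\{t:(A,t)\text{ is the code of a frame of }(E,N)\}.$$

Now order the codes first by $A$, as in [1], and then by the least cocycle with tail $t$. Codes that belong to no frame play no role. This order does not depend on $E$.

The set $U$ contains every cocycle $\gamma'$ for $\varepsilon$ whose tail lies in $\operatorname{tail}(U)$. Indeed, Lemma 1(ii) gives an isomorphism of extensions $E(\gamma')\to E$. It carries the section $h\mapsto(h,0)$, $a\mapsto(1,a)$ to a section with action $\varepsilon$ and cocycle $\gamma'$. Therefore the least code of a frame of $(E,N)$ is $(A,\operatorname{tail}(\min U))$.

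The two constructions thus agree at each layer, and (b) follows by induction. ∎

This completes the proof of [1, Theorem 3.13].

## 4. Finding a least frame: proof of (c)

By Lemma 1(i), a frame with the least code already is the required isomorphism. It remains to find one without listing all frames.

The *marking* of a frame $(g,b)$ is the pair of isomorphisms
$$m=(\bar g\colon H\to E/N,\ \ b\colon M\to N).$$
Every pair of such isomorphisms is a marking. The frames with marking $m$ are the pairs $(g^z,b)$, where $g^z_i=g_i\,b(z_i)$ and $z\in M^n$. Write $[m]$ for the set of their codes.

**Lemma 2.** *There is a linear map $D_A\colon M^n\to M^r$, computable from $A$ and the relations of $H$, such that if $(g,b)$ has code $(A,t)$, then $(g^z,b)$ has code $(A,t+D_Az)$. Hence*
$$[m]=\{A\}\times(t+\operatorname{im}D_A).$$

*Proof.* Since $N$ is abelian, $A$ is unchanged. Given a word $w$, evaluate it at $g^z$ and move all factors $b(\cdot)$ to the right, using
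$$b(a)\,g_i^{\pm1}=g_i^{\pm1}\,b(aA_i^{\pm1}).$$
The result is $w(g)\,b(L_wz)$, where $L_w$ is linear and depends only on $w$ and $A$. Apply this to the words $w_j^{-1}\ell_j$, whose values at $g$ are $b(t_j)$. ∎

We regard comparing codes, and finding the least element of such a coset, as operations supplied with the order. For the lexicographic order, the latter is reduction of $t$ modulo an echelon basis of $\operatorname{im}D_A$.

The group $\Gamma=\operatorname{Aut}(H)\times\operatorname{Aut}(M)$ acts regularly on the markings from the right, by
$$(\bar g,b)(\mu,\nu)=(\bar g\mu,\,b\nu).$$
The group $\operatorname{Aut}(E,N)$ of automorphisms preserving $N$ acts from the left by composition. The two actions commute. Lemma 1(ii) gives
$$[m]=[m']\iff m'=\alpha m\ \text{ for some }\alpha\in\operatorname{Aut}(E,N). \tag{3}$$
Therefore $[m]\sigma:=[m\sigma]$ is a well-defined action of $\Gamma$.

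This action is computed by substitution. If $\mu(x_i)$ is given by a word $u_i$, then $((u_i(g))_i,\,b\nu)$ is a frame with marking $m(\mu,\nu)$, and we read off its code. If $\nu(a)=aV$, its matrices are $V\,u_i(A)\,V^{-1}$. So $\Gamma$ also acts on the tuples $A$ alone.

We use the standard orbit–stabiliser algorithm [6, §4.1]. From generators of a group acting on a finite set, it returns an orbit, an element reaching each point of that orbit, and generators of the stabiliser.

**Algorithm.** Obtain a frame by lifting the given isomorphism $H\to E/N$ and choosing a basis of $N$. Throughout, $m$ is the marking of the current frame and $(A,t)$ is its code.

1. Compute the $\Gamma$-orbit of $A$, and move the frame so that $A$ is least. Let $C$ be the stabiliser of this $A$.
2. Compute the $C$-orbit of $[m]$, and move the frame so that $[m]$ contains the least code occurring in that orbit. Let $S$ be the stabiliser of this $[m]$.
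3. Let $(A,t^*)$ be that least code. Solve $D_Az=t^*-t$ and replace $g$ by $g^z$.

**Correctness.** Since $\Gamma$ is transitive on markings, Step 1 finds the least $A$ over all frames. The markings with this $A$ are exactly those in $mC$, so Step 2 finds the least code over all frames. By Lemma 2, the system in Step 3 is solvable and gives a frame with that code.

Lemma 1(i) now gives the isomorphism $P(A,t^*)\to E$. To invert it at $e\in E$, write $eN=w(g)N$ using the isomorphism $\bar g$. Then $e=w(g)b(a)$ for a unique $a$, and $e$ maps to $w(x)y(a)$.

**Automorphisms.** Let $F=(g,b)$ be the final frame. By Lemma 1(ii), each frame with the same code is the image of $F$ under a unique element of $\operatorname{Aut}(E,N)$. We use two kinds of such frames.

* For each generator $\sigma$ of $S$ we have $[m\sigma]=[m]$. Solving a linear system as in Step 3 gives a frame with marking $m\sigma$ and the same code as $F$. Call the resulting automorphism $\alpha_\sigma$.
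* For $z\in\ker D_A$, the frame $(g^z,b)$ has the same code as $F$. Call the resulting automorphism $\alpha_z$. It fixes $N$ pointwise, so $\alpha_z\alpha_{z'}=\alpha_{z+z'}$.

Define $\theta\colon\operatorname{Aut}(E,N)\to\Gamma$ by $\alpha m=m\,\theta(\alpha)$. This is a homomorphism, because the two actions commute. By (3), its image fixes $[m]$, hence also $A$, and so lies in $S$. Moreover $\theta(\alpha_\sigma)=\sigma$.

An element of $\ker\theta$ maps $F$ to a frame with the same marking and the same code. By Lemma 2 it is therefore some $\alpha_z$. Hence the $\alpha_\sigma$, together with the $\alpha_z$ for $z$ in a basis of $\ker D_A$, generate $\operatorname{Aut}(E,N)$.

**Iteration.** The next layer needs generators of $\operatorname{Aut}(E)$. We have just found them whenever $N$ is characteristic in $E$.

This always holds for the standard filtration, because the standard chain of $G/N_j$ is $(N_k/N_j)_{k\le j}$. Indeed, for $k<j$ the abelianisation of $N_k/N_j$ is a quotient of that of $N_k$ and maps onto $N_k/N_{k+1}$, so the same prime is selected. With this filtration the algorithm starts from the trivial group and computes $\operatorname{can}(G)$, an isomorphism, and $\operatorname{Aut}(G)$.

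For another filtration, generators of $\operatorname{Aut}(H)$ may be missing at the start, or after a layer that is not characteristic in its quotient. In that case, obtain them by running the algorithm on $H$ with the standard filtration. This proves (c). ∎

## 5. Two remarks

**The orbits are those of [1].** Step 1 is their computation of the canonical module structure, and $C$ is their group of compatible pairs. Lemma 2 and the second rule in Section 3 give
$$\operatorname{tail}(\gamma+\delta f)=\operatorname{tail}\gamma+D_A\bigl(f(x_1),\dots,f(x_n)\bigr).$$
Taking $\gamma=0$ shows that $\operatorname{im}D_A$ is their space $\mathcal B(H,M)$ of tails of coboundaries. By the first rule, their action of $\sigma$ is our action of $\sigma^{-1}$. So Step 2 traverses exactly their orbit of tail classes, although it never constructs the space of all tail vectors or $H^2(H,M)$.

The variant in [1, §4] chooses the least class in this orbit and then a fixed representative of that class. It too is a case of the Theorem: order the tails by class, and put the fixed representative first within each class.

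**The top quotient need not be solvable.** Lemmas 1 and 2 and the algorithm use only that $H$ is a finite presentation of a finite group. For an arbitrary finite group $G$, take $N_0$ to be the solvable radical and continue with the standard chain of $N_0$. Each layer is characteristic in its quotient, since $N_0/N_j$ is the solvable radical of $G/N_j$. Hence any canonical presentation for groups with trivial solvable radical, supplied with an isomorphism and generators of the automorphism group, extends to all finite groups by the same algorithm and proof.
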